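\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}\par\smallskip}

\begin{document}

\title{All moment conditions and the efficiency bound for dynamic panel
models with fixed effects and arbitrary initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}

In this paper we find all moment conditions, and the semiparametric efficiency
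bound, for the linear panel model with $T$ periods, fixed effects and
predetermined regressors, when the errors have mean zero given the past and the
individual effect. For a scalar outcome the model implies $T(T-1)/2$ conditional
moment restrictions, which are polynomials of degrees $1,\ldots,T-1$ in the
residuals. The first two degrees are those of Arellano and Bond and of Ahn and
Schmidt. Under an overlap condition we prove that the list is complete, and we
show that none of the higher degrees can be omitted. For bounded data with
uniform overlap, the model coincides with these restrictions in a neighbourhood
of the true distribution. We give the bound explicitly and construct an
estimator that attains it. The theory also covers panel vector autoregressions
and conditional homoskedasticity. In the conditionally homoskedastic panel AR(1)
model, the best rate of convergence at the unit root is
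$N^{1/4}+|\mu_3|N^{1/2}$, where $\mu_3$ is the skewness of i.i.d.\ errors. Thus
the rate $N^{1/4}$ of the Gaussian likelihood estimators is optimal only when
the skewness vanishes.

\bigskip\noindent JEL classification: C13, C14, C23.

\newpage

\section{Introduction}

In this paper we ask how accurately the coefficients of a linear dynamic panel
model can be estimated when the number of periods $T$ is fixed and the number of
individuals $N$ is large. The regressors may include lagged outcomes and other
predetermined variables. The errors have mean zero given the past \emph{and the
individual effect}. Nothing else is assumed about the distributions of the
effects, the initial conditions, the errors or the feedback from outcomes to
regressors. This is the usual formulation of sequential exogeneity in panels,
cf.\ Bonhomme (2025).

Estimation of this model has relied on two families of moment conditions. Let
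$e_t$ be the residual of period $t$, including the individual effect.
Holtz-Eakin et al.\ (1988) and Arellano and Bond (1991) use the fact that
$e_{t+1}-e_t$ is unpredictable. Chamberlain (1992) obtained the efficiency bound
for this family and Hahn (1997) showed how to attain it. Ahn and Schmidt (1995)
added conditions that are quadratic in the residuals, and showed that linear and
quadratic conditions exhaust their assumptions on first and second moments. The
Transformed MLE of Hsiao et al.\ (2002) and the Modified MLE of Lancaster (2002)
also depend on the data only through first and second moments, and recent robust
procedures such as that of Andrews et al.\ (2026) are based on linear and
quadratic conditions too.

Our starting point is the study of the Modified MLE by Kruiniger (2026). He
shows that generalized versions of it converge at the rate $N^{1/4}$ when the
autoregressive parameter $\rho$ equals one, with or without normality. The same
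rate occurs for other Gaussian likelihood estimators and for the usual GMM
conditions, see Kruiniger (2013), Ahn and Thomas (2023) and Bun and Kleibergen
(2022). He also notes that without normality the likelihood estimators cannot in
general be ranked. These are results about particular procedures. They leave
open what the best procedure is, and whether the slow rate belongs to the model
or to the moments that are being used. To answer these questions one has to know
all the moment conditions of the model.

We show that the two known families are the first two members of the sequence
\begin{equation}
E\big[(e_{t+k}-e_t)\,e_{t+1}e_{t+2}\cdots e_{t+k-1}\,\big|\,\F_t\big]=0,
\qquad 1\le t<t+k\le T, \label{array}
\end{equation}
where $\F_t$ contains what is observed before the outcome of period $t$. It is
easy to see that (\ref{array}) is valid: a product of $k$ consecutive residuals
is an unbiased estimator of the $k$th power of the effect. Our main result is the
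converse. Under an overlap condition, every square integrable moment function of
the model is a limit of combinations of the functions in (\ref{array})
(Theorem 1). For bounded data with uniform overlap, every nearby distribution
that satisfies (\ref{array}) is actually generated by the model (Theorem 2). This
yields the efficiency bound of the model (Theorem 3), which a regularized GMM
estimator attains without smoothness conditions on any conditional moment
(Theorem 4). The new restrictions can be the only source of information: for each
$k\ge2$ there is a distribution at which those of degree below $k$ hold for
\emph{all} values of the coefficient, while those of degree $k$ identify it
(Corollary 1).

We then return to the unit root. Under conditional homoskedasticity the complete
list contains a cubic restriction already when $T=2$. We show that it restores
the rate $N^{1/2}$ when the errors are skewed. We also prove a matching lower
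bound, which shows that no estimator improves on $N^{1/4}$ when i.i.d.\ errors
have zero skewness, whether or not they are normal (Theorem 5).

The closest earlier work is Bonhomme et al.\ (2025). Extending the functional
differencing approach of Bonhomme (2012) to feedback, they characterize all
moment functions and the efficiency bound when the outcome has a
\emph{parametric} density given the past and the effect. We follow them in
identifying the moment functions with the orthogonal complement of the nuisance
tangent space. In our model that density is unrestricted apart from its mean (or
its mean and variance), so their results do not apply, and the characterization
turns out to be algebraic and explicit. To our knowledge the restrictions
(\ref{array}) with $k\ge3$ have not been used in this model, and neither their
completeness nor the resulting bound was known. Higher moments have appeared
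under other assumptions. Arellano and Bonhomme (2012) use them to recover the
distribution of random coefficients under strict exogeneity, and Calzolari and
Magazzini (2014) use a third moment condition tied to a mean stationary initial
observation.

Three of our tools are borrowed. The orthogonalization of sequential restrictions
is due to Chamberlain (1992), see also Ai and Chen (2012). The regularization is
that of Carrasco and Florens (2000). The proof of Theorem 2 uses a separation
argument of the kind that underlies duality methods for latent variable models,
see e.g.\ Botosaru et al.\ (2026).

Section 2 describes the model. Section 3 contains the results on moment
conditions and efficiency, section 4 treats the unit root, and section 5
concludes. All proofs are in the appendix.

\section{The dynamic panel model}

We observe $N$ independent copies of $Z=(z_1,\ldots,z_{T+1})$, where $T\ge2$, and
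usually omit the index $i$ of the individual. The vector $z_1$ contains the
initial conditions, the covariates of the first period and the whole history of
any strictly exogenous covariates. The vector $z_{t+1}$ contains the outcome
$y_t\in\mathbb{R}^d$ and the predetermined covariates $w_{t+1}$, if any. Let
$z^t=(z_1,\ldots,z_t)$ and
\[
\F_t=\sigma(z^t),\qquad \G_t=\sigma(z^t,\alpha),
\]
where $\alpha$ is the unobserved individual effect. The outcome equation is
\begin{equation}
y_t=X_t\beta+\alpha+\eps_t,\qquad t=1,\ldots,T, \label{lin}
\end{equation}
where the matrix $X_t$ is a known affine function of $z^t$. It may contain any
number of lags of the outcome, covariates and time dummies. We write
$e_t=y_t-X_t\beta$ and consider two models.

\medskip\noindent\textbf{Model U} (unrestricted variances):
$E(\eps_t|\G_t)=0$ for all $t$, and $\theta=\beta$.

\smallskip\noindent\textbf{Model H} (homoskedasticity): $d=1$,
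$E(\eps_t|\G_t)=0$ and $E(\eps_t^2|\G_t)=\sigma^2$ for all $t$, and
$\theta=(\beta',\sigma^2)'$.

\medskip
Both are special cases of the model
\begin{equation}
E\big(u_t(\theta)\,\big|\,\G_t\big)=\kappa_t(\alpha),\qquad t=1,\ldots,T,
\label{gen}
\end{equation}
where $u_t(\theta)$ is a known vector function of $z^{t+1}$ and $\kappa_t$ is a
known vector function on a Borel set $\mathcal{A}$ that contains $\alpha$. In
Model U, $u_t=e_t$ and $\kappa_t(a)=a$. In Model H, $u_t=(e_t,q_t)'$ with
$q_t=e_t^2-\sigma^2$, and $\kappa_t(a)=(a,a^2)'$. Other special cases are the
exponential regression model ($u_t=y_te^{-X_t\beta}$, $\kappa_t(a)=a$), individual
trends ($u_t=e_t$, $\kappa_t(a)=a_1+ta_2$) and individual variances
($u_t=(e_t,e_t^2)'$, $\kappa_t(a)=(a_1,a_1^2+a_2)'$).

We say that a distribution of $Z$ is \emph{generated by the model with parameter}
$\theta$ if it is the marginal of a distribution of $(Z,\alpha)$ that satisfies
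(\ref{gen}). The true distribution of $(Z,\alpha)$ is $Q$, its marginal is $P$ and
the true parameter is $\theta_0$. Unless indicated otherwise, expectations are
taken under $Q$ and functions of $\theta$ are evaluated at $\theta_0$.

Define finite dimensional spaces of functions on $\mathcal{A}$ as follows.
$\V_{T+1}$ consists of the constants, and $\V_t$ is spanned by the elements of
$\V_{t+1}$ and their products with the coordinates of $\kappa_t$. Thus $\V_t$
consists of the polynomials of degree at most $T-t+1$ in Model U, and at most
$2(T-t+1)$ in Model H.

\begin{assumption}
(i) $Q$ satisfies (\ref{gen}) at $\theta_0$, and for all $t$, $E|u_t|^{2T}<\infty$
and $Var(u_t|\G_t)$ is nonsingular a.s. (ii) There is a probability measure $\mu$
on $\mathcal{A}$ such that $P\otimes\mu\ll Q$ and no nonzero element of $\V_1$
vanishes $\mu$-a.e.
\end{assumption}

Part (ii) is the overlap condition. It says that there is a sufficiently rich set
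of values of the effect that no realization of the data rules out. It holds, for
example, if $\alpha$ has a Lebesgue density and the distributions of $Z$ given
$\alpha=a$ all have the same null sets. In Model U with $d=1$ it is enough that
$\mu$ has $T+1$ support points.

For the results on Models U and H we need one more assumption. Let
$\omega_t=\eps_t$ in Model U and $\omega_t=(\eps_t,\eps_t^2-\sigma^2)'$ in Model H,
and let $\Sigma_t=E(\omega_t\omega_t'|\G_t)$.

\begin{assumption}
$E|Z|^{8T}<\infty$, and there is a constant $C$ such that a.s.\ for all $t$,
$\|\Sigma_t^{-1}\|\le C$ and $E(|\Sigma_t^{-1/2}\omega_t|^4\,|\,\G_t)\le C$.
\end{assumption}

In Model U this allows for unbounded ARCH effects and for variances that depend
on time and on $\alpha$. No stationarity of any kind is required.

\section{Moment conditions and efficient estimation}

\subsection{The complete set of moment conditions}

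We construct a basis $\pi_t$ of $\V_t$, and an unbiased estimator $p_t$ of
$\pi_t(\alpha)$, by backward recursion. Put $\pi_{T+1}=p_{T+1}=1$. Given
$\pi_{t+1}$ and $p_{t+1}$, select coordinates of $(1,\kappa_t')'\otimes\pi_{t+1}$
that form a basis $\pi_t$ of $\V_t$, and let $p_t$ consist of the same coordinates
of $(1,u_t')'\otimes p_{t+1}$. There is a constant matrix $L_t$ such that
$(1,\kappa_t')'\otimes\pi_{t+1}=L_t\pi_t$. Define
\begin{equation}
m_t=(1,u_t')'\otimes p_{t+1}-L_tp_t. \label{mt}
\end{equation}
By iterated expectations, (\ref{gen}) implies $E(p_t|\G_t)=\pi_t(\alpha)$ and
$E(m_t|\G_t)=0$. Hence
\begin{equation}
E\big(m_t(\theta_0)\,\big|\,\F_t\big)=0,\qquad t=1,\ldots,T. \label{cmr}
\end{equation}

In Model U with $d=1$ we can take
$p_t=(1,\ e_t,\ e_te_{t+1},\ \ldots,\ e_t\cdots e_T)'$. The nonzero coordinates of
$m_t$ are then
\[
m_{t,k}=(e_{t+k}-e_t)\,e_{t+1}\cdots e_{t+k-1},\qquad k=1,\ldots,T-t,
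\]
and (\ref{cmr}) is (\ref{array}). The restrictions with $k=1$ are those of Arellano
and Bond. Given these, the restrictions with $k=2$ are equivalent to the
conditional version $E[e_{t+2}(e_{t+1}-e_t)|\F_t]=0$ of those of Ahn and Schmidt.

In Model H we can take $p_t=(1,e_t,q_tp_{t+1}')'$, which gives $2T(T-1)$
restrictions. When $T=2$ the moment functions are
\begin{equation}
e_2-e_1,\qquad q_2-q_1,\qquad e_1e_2-q_1,\qquad e_1q_2-q_1e_2. \label{H2}
\end{equation}

Let $\M$ be the closure in $L^2(P)$ of the set of functions
$\sum_tb_t(z^t)'m_t$ with bounded instruments $b_t$.

\begin{theorem}
Let Assumption 1 hold in model (\ref{gen}), and let $\phi\in L^2(P)$. Then $\phi$
has mean zero under every distribution that satisfies (\ref{gen}) at $\theta_0$
and has a bounded density with respect to $Q$ if and only if $\phi\in\M$.
\end{theorem}

\noindent\textit{Comments:} The function $\phi$ is not assumed to be a polynomial,
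or even continuous, and it may depend on $Q$. So the theorem also covers
estimating functions that are valid only locally, such as influence functions.

The idea of the proof is simple. Since the error distributions are unrestricted,
$E(\phi|\G_{t+1})$ must be affine in $u_t$ for every $t$. Starting from $t=T$, this
forces $E(\phi|\G_t)$ to be an element of $\V_t$ as a function of $\alpha$. Overlap
then shows that the coefficients of this element are affine in $u_{t-1}$, and so
on.

\medskip
Theorem 1 is a statement about directions. Under stronger conditions the model
and the restrictions (\ref{cmr}) coincide on a whole neighbourhood.

\begin{theorem}
Let Assumptions 1 and 2 hold in Model U or H. Let $Z$ be bounded and let
$Q\ge c\,P\otimes\mu$ for some $c>0$. Then there is a $\delta>0$ with the following
property. If $|\theta-\theta_0|\le\delta$ and $P'\ll P$ satisfies
$|dP'/dP-1|\le\delta$, then $P'$ is generated by the model with parameter $\theta$
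if and only if $E_{P'}(m_t(\theta)|\F_t)=0$ for all $t$.
\end{theorem}

\noindent\textit{Comments:} Taking $P'=P$ shows that near $\theta_0$ the sharp
identified set is the set of solutions of the moment restrictions. No rank
condition is needed, so the theorem also applies when $\theta$ is weakly
identified or not identified.

\subsection{The efficiency bound}

Let $\dot m_t=\partial m_t/\partial\theta'$ and let $^{+}$ denote the
Moore--Penrose inverse. For $t=T,\ldots,1$ define
\begin{align*}
B_{ts}&=E(m_t\wt m_s'|\F_s)\,\Omega_s^{+}\quad(s>t),&
\wt m_t&=m_t-\sum_{s>t}B_{ts}\wt m_s,\\
\Omega_t&=E(\wt m_t\wt m_t'|\F_t),&
D_t&=E\Big(\dot m_t-\sum_{s>t}B_{ts}D_s\,\Big|\,\F_t\Big),
\end{align*}
and put
\begin{equation}
\ell=-\sum_{t=1}^TD_t'\,\Omega_t^{+}\wt m_t,\qquad
\I=E(\ell\ell')=\sum_{t=1}^TE(D_t'\,\Omega_t^{+}D_t). \label{info}
\end{equation}
These quantities involve only the distribution of the observed data.

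A \emph{path with velocity} $h$ is a family of distributions $P_\tau$, for $\tau$
near zero, such that $P_0=P$, $P_\tau$ is generated by the model with parameter
$\theta_0+\tau h$, $\sup_\tau E_{P_\tau}|Z|^{8T}<\infty$, and $P_\tau$ is
differentiable in quadratic mean at $\tau=0$. An estimator $\wh\theta$ is
\emph{regular} if $\sqrt N(\wh\theta-\theta_0)-h$ has the same limiting
distribution under $P_{1/\sqrt N}$ for all paths.

\begin{theorem}
Let Assumptions 1 and 2 hold in Model U or H.\\
(i) The score of every path with velocity $h$ has projection $\ell'h$ on $\M$, and
$\ell'h$ is a limit in $L^2(P)$ of scores of such paths. Thus $\ell$ is the
efficient score.\\
(ii) If $\I$ is nonsingular, the limiting distribution of every regular estimator
is the convolution of $N(0,\I^{-1})$ with another distribution. For every
bowl-shaped loss, the local asymptotic minimax risk of every estimator is at least
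the risk of $N(0,\I^{-1})$.\\
(iii) If $\I$ is singular, no regular estimator of $\theta$ exists.
\end{theorem}

\noindent\textit{Comments:} Formula (\ref{info}) has the familiar form for
sequential moment restrictions. The content of the theorem is that, with the list
(\ref{mt}), it is the bound of the model with the latent effect. Keeping only the
$m_{t,1}$ gives the bound of Chamberlain (1992). In general, keeping a subfamily
replaces $\ell$ by its projection on a subspace of $\M$. The next result shows that
this projection can be zero.

\begin{corollary}
Let $2\le k\le T-1$. In Model U with a scalar outcome and one regressor there is a
distribution that satisfies Assumptions 1 and 2 and has the following properties.
All restrictions (\ref{array}) of degree less than $k$ hold at every
$\beta\in\mathbb{R}$. The restrictions of degree $k$ hold only at $\beta_0$, and
$\I>0$.
\end{corollary}

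In particular, once $T\ge4$ there are distributions at which $\beta$ can be
estimated at the rate $N^{1/2}$ although the Arellano--Bond and Ahn--Schmidt
conditions, with all possible instruments, say nothing about it.

\subsection{An efficient estimator}

For a multi-index $j$ let $b_j(z)=e^{-|z|^2/2}z^j/\sqrt{j!}$, so that
$\sum_jb_j^2=1$. Let $\psi(\theta)$ be the square summable sequence that lists the
coordinates of $b_j(z^t)m_t(\theta)$ for all $t$ and $j$, and let
$\bar\psi(\theta)=N^{-1}\sum_i\psi_i(\theta)$. A prime denotes the inner product of
sequences. Let $\wt\theta$ minimize $\|\bar\psi(\theta)\|$ over a compact set
$\Theta$ that contains $\theta_0$, and define
\[
\wh G=\frac{\partial\bar\psi(\wt\theta)}{\partial\theta'},\qquad
\wh\Lambda=\frac1N\sum_{i=1}^N\psi_i(\wt\theta)\psi_i(\wt\theta)',\qquad
\wh W=(\wh\Lambda+N^{-1/3}\,\mathrm{Id})^{-1}\wh G,
\]
\begin{equation}
\wh\theta=\wt\theta-(\wh W'\wh G)^{-1}\wh W'\bar\psi(\wt\theta). \label{est}
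\end{equation}
Since $\psi_i'\psi_l=\sum_t\exp(-|z_i^t-z_l^t|^2/2)\,m_{i,t}'m_{l,t}$, and similarly
for the derivatives, (\ref{est}) can be computed by solving an $N\times N$ linear
system.

\begin{theorem}
Let Assumptions 1 and 2 hold in Model U or H, let $\I$ be nonsingular, and let
$\theta_0$ be the only point of $\Theta$ at which the restrictions (\ref{cmr}) hold.
Then $\wh W'\wh G\overset{p}{\to}\I$ and
\[
\sqrt N(\wh\theta-\theta_0)=\I^{-1}N^{-1/2}\sum_{i=1}^N\ell(Z_i)+o_p(1)
\overset{d}{\to}N(0,\I^{-1}).
\]
Hence $\wh\theta$ is regular and attains the bound in Theorem 3.
\end{theorem}

\noindent\textit{Comments:} The same instruments and the same penalty work at every
such distribution. Uniqueness of $\theta_0$ in $\Theta$ is used only to show that
$\wt\theta$ is $\sqrt N$-consistent. Any other $\sqrt N$-consistent starting value,
for instance a Modified MLE in Model H away from the unit root, can be used
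instead.

\section{The best rate of convergence when $\rho=1$}

We now consider the panel AR(1) model $y_t=\rho y_{t-1}+\alpha+\eps_t$ with
$z_1=y_0$. The singular point studied by Kruiniger (2026) is $\rho=1$ and
$\alpha=0$. Assumption 1(ii) fails there, so a separate analysis is needed, and we
do not use Assumptions 1 and 2 in this section. Let $v=\alpha-(1-\rho)y_0$ and, for
a candidate value $r$ of $\rho$, let
\[
\bar e_1=\Delta y_1,\qquad \bar e_2(r)=\Delta y_2+(1-r)\Delta y_1 .
\]
Then $\bar e_1=v+\eps_1$ and $\bar e_2(\rho)=v+\eps_2$. Define
\begin{align*}
g_0(r)&=E[\bar e_1\bar e_2(r)],& g_1(r)&=E[\bar e_2(r)-\bar e_1],\\
g_2(r)&=E[\bar e_2(r)^2-\bar e_1^2],&
g_3(r)&=E[\bar e_1\bar e_2(r)(\bar e_1-\bar e_2(r))].
\end{align*}
In Model H, $g_1$, $g_2$ and $g_3$ vanish at $r=\rho$, cf.\ (\ref{H2}), and
$g_0(\rho)=Ev^2\ge0$. Let
\[
L(r)=|g_1(r)|+|g_2(r)|+|g_3(r)|+\max\{-g_0(r),0\},
\]
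let $\wh L$ be its sample version, and let $\wh\rho$ be the smallest minimizer of
$\wh L$ on $[-1,1]$.

Let $\mathcal{Q}(C)$ be the set of distributions in Model H with $|\rho|\le1$,
$\sigma^2\ge1/C$ and $E(\Delta y_1)^6+E(\Delta y_2)^6\le C$. Put
\[
\gamma(Q)=Ev^2+|Ev|+|E\eps_1^3-Ev^3|,\qquad
\varrho_N(\gamma)=\big(N^{1/4}+\gamma N^{1/2}\big)^{-1}.
\]

\begin{theorem}
Fix $C$ and $T\ge2$. There are positive constants $C'$, $c$ and $N_0$, depending
only on $C$ and $T$, such that:\\
(i) $E_Q|\wh\rho-\rho|\le C'\varrho_N(\gamma(Q))$ for all $Q\in\mathcal{Q}(C)$ and
all $N$.\\
(ii) Let $f$ be a distribution with mean $0$, variance $1$ and third and fourth
moments $\mu_3$ and $\mu_4$, such that $\int e^{|x|/C}df\le C$ and
$\mu_4-\mu_3^2-1\ge1/C$. Under $Q_0$ let $\rho=1$, $\alpha=0$ and let the $\eps_t$ be
i.i.d.\ $f$ and independent of $y_0$. Let $N\ge N_0$ and
$\delta=c\varrho_N(|\mu_3|)$. Then there is a $Q_1\in\mathcal{Q}(C')$ with
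$\rho=1-\delta$ and $\big|\gamma(Q_1)-|\mu_3|\big|\le C'\delta$ such that every
estimator $\check\rho$ satisfies
\begin{equation}
\max\big\{E_{Q_0}|\check\rho-1|,\ E_{Q_1}|\check\rho-(1-\delta)|\big\}\ge\delta/4.
\label{lower}
\end{equation}
(iii) Whatever the value of $\mu_3$, (\ref{lower}) also holds with
$\delta=cN^{-1/4}$ for some $Q_1$ in Model U with $\rho=1-\delta$.
\end{theorem}

\noindent\textit{Comments:} We have $\gamma(Q_0)=|\mu_3|$, and
$\varrho_N(\gamma(Q_1))$ is of the same order as $\varrho_N(|\mu_3|)$. So (i) and
(ii) match, and the best rate at the unit root in Model H is
$N^{1/4}+|\mu_3|N^{1/2}$. The constants do not depend on $\mu_3$, which may
therefore tend to zero with $N$. The estimator $\wh\rho$ attains the rate without
knowledge of $\mu_3$.

The proof of (i) also shows that the set $\{r\in[-1,1]:\wh L(r)\le KN^{-1/2}\}$ has
any prescribed coverage uniformly over $\mathcal{Q}(C)$ if $K$ is large enough, and
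that its expected diameter is of order at most $\varrho_N(\gamma(Q))$.

Model H is more restrictive than the model of Kruiniger (2026), who allows for
ARCH. It does contain his simulation design with centred $\chi^2(1)$ errors, in
which the rate $N^{1/4}$ is therefore not optimal at the unit root. Part (iii)
shows that the gain needs both ingredients: skewness does not help if the
conditional variances are unrestricted.

\section{Concluding remarks}

The restrictions (\ref{array}) complete the list that was begun by Arellano and
Bond and by Ahn and Schmidt, and they determine the efficiency bound of the model.
The same construction applies to any model of the form (\ref{gen}).

Our results have three limitations. First, they are local. The model also implies
inequalities, such as $Ev^2\ge0$ in section 4, which can rule out distant solutions
of the moment equations, and we have not described all of them. Second, some form
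of overlap is needed, because data that reveal the effect carry additional
information. Third, the efficiency theory is asymptotic. Products of many residuals
are noisy, and we have not studied how many degrees are worth using in samples of
realistic size.

\appendix

\section{Proofs and derivations}

Throughout, $C$ and $c$ denote positive constants that may change from line to
line. Let $\eta_t=u_t-\kappa_t(\alpha)$, and let
\begin{align*}
\W&=\Big\{\sum_th_t'\eta_t:\ h_t\text{ bounded and }\G_t\text{-measurable}\Big\},\\
\Nn&=\{S\in L^\infty(Q):\ ES=0,\ E(S\eta_t|\G_t)=0\text{ for all }t\}.
\end{align*}
For $S\in\Nn$ and small $\tau$, the distribution $(1+\tau S)Q$ satisfies (\ref{gen})
at $\theta_0$. Under Assumption 1(i), $p_t$ and $m_t$ are square integrable by
H\"older's inequality. Let $\M_t$ be the set of square integrable variables of the
form $g'\wt m_t$ with $g$ $\F_t$-measurable.

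\begin{lemma}
Let Assumption 1(i) hold. (i) $\M$ is the orthogonal sum of the $\M_t$, and the
projection of $\phi\in L^2(P)$ on $\M_t$ is
$E(\phi\wt m_t'|\F_t)\Omega_t^{+}\wt m_t$. (ii) If $\phi\in L^2(P)$ and
$\phi=\sum_tg_t'm_t$ with $\F_t$-measurable $g_t$, not necessarily integrable, then
$\phi\in\M$.
\end{lemma}

\noindent\textbf{Proof:} (i) If $\wt m_t$ is square integrable, the formula for the
projection is that of least squares conditional on $\F_t$; in particular $\M_t$ is
closed. Suppose that the $\M_s$ with $s>t$ are mutually orthogonal. Then $\wt m_t$ is
the residual from projecting the coordinates of $m_t$ on their sum. Hence $\wt m_t$
is square integrable and
\begin{equation}
E(\wt m_t\wt m_s'|\F_s)=0\qquad\text{for }t<s, \label{orth}
\end{equation}
which makes $\M_t$ orthogonal to $\M_s$. For $t\le s$, $\M_s$ is stable under
multiplication by bounded $\F_t$-measurable variables. This gives
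$\M\subset\bigoplus_s\M_s$. Together with backward induction and truncation of $g$,
it also gives $\M_t\subset\M$.

(ii) Substituting $m_t=\wt m_t+\sum_{s>t}B_{ts}\wt m_s$ gives
$\phi=\sum_t\wt g_t'\wt m_t$ with $\F_t$-measurable $\wt g_t$. Let
$\phi_s=\sum_{t\le s}\wt g_t'\wt m_t$. All coefficients in $\phi_s$ are
$\F_s$-measurable, so (\ref{orth}) implies
\[
E(\phi_s^2|\F_s)=E(\phi_{s-1}^2|\F_s)+E\big((\wt g_s'\wt m_s)^2\big|\F_s\big).
\]
Taking expectations for $s=T,\ldots,1$ shows that each $\wt g_s'\wt m_s$ is square
integrable. $\square$

\begin{lemma}
Let Assumption 1 hold. Then
$\M=\{\phi\in L^2(P):\ E\phi=0\text{ and }E(\phi S)=0\text{ for all }S\in\Nn\}$.
\end{lemma}

\noindent\textbf{Proof:} The restrictions (\ref{cmr}) hold under $Q$ and under
$(1+\tau S)Q$, so $\M$ is contained in the set on the right. Let $\phi$ belong to that
set.

\emph{Step 1.} The annihilator of $\W$ in $L^\infty(Q)$ is spanned by $\Nn$ and the
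constants. By the Hahn--Banach theorem, $\phi$ therefore lies in the closure of $\W$
in $L^1(Q)$. Choose $\phi_n=\sum_th_{t,n}'\eta_t\in\W$ with
$\sum_nE|\phi_n-\phi|<\infty$. We have $E(\phi_n|\G_1)=0$ and
$E(\phi_n|\G_{t+1})-E(\phi_n|\G_t)=h_{t,n}'\eta_t$. Since conditional expectation is a
contraction in $L^1$,
\[
\sum_nE\big(|(h_{t,n+1}-h_{t,n})'\eta_t|\,\big|\,\G_t\big)<\infty\quad\text{a.s.}
\]
Because $Var(u_t|\G_t)$ is nonsingular, $x\mapsto E(|x'\eta_t|\,|\,\G_t)$ is a.s.\ a
norm. So $h_{t,n}$ converges a.s.\ to a $\G_t$-measurable $h_t$. We conclude that
$E(\phi|\G_1)=0$ and that, for some Borel functions $c_t$ and $h_t$,
\begin{equation}
E(\phi|\G_{t+1})=c_t(z^t,\alpha)+h_t(z^t,\alpha)'u_t,\qquad t=1,\ldots,T.
\label{affine}
\end{equation}

\emph{Step 2.} We show for $t=T+1,\ldots,1$ that there are an $\F_t$-measurable
$\gamma_t$ and $\F_s$-measurable $g_s$, $s\ge t$, such that
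\begin{equation}
\phi=\sum_{s\ge t}g_s'm_s+\gamma_t'p_t\qquad\text{and}\qquad
E(\phi|\G_t)=\gamma_t'\pi_t(\alpha). \label{ind}
\end{equation}
For $t=T+1$ take $\gamma_{T+1}=\phi$. Suppose that (\ref{ind}) holds for $t+1$. By
(\ref{affine}), $P\otimes\mu\ll Q$ and Fubini's theorem, for $\mu$-almost every $a$,
\begin{equation}
\gamma_{t+1}'\pi_{t+1}(a)=c_t(z^t,a)+h_t(z^t,a)'u_t\qquad P\text{-a.s.} \label{key}
\end{equation}
As $a$ ranges over a set of $\mu$-measure one, the vectors $\pi_{t+1}(a)$ span the
whole space, since otherwise a nonzero element of $\V_{t+1}\subset\V_1$ would vanish
$\mu$-a.e. So there are finitely many nonrandom points $a_j$ at which (\ref{key})
holds and for which the $\pi_{t+1}(a_j)$ form a basis. Solving these equations gives
\[
\gamma_{t+1}=\Gamma_t(1,u_t')'
\]
with an $\F_t$-measurable matrix $\Gamma_t$. Put $g_t=\mathrm{vec}(\Gamma_t)$ and
$\gamma_t=L_t'g_t$. By (\ref{mt}),
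\begin{equation}
\big(\Gamma_t(1,u_t')'\big)'p_{t+1}=g_t'\big((1,u_t')'\otimes p_{t+1}\big)
=g_t'm_t+\gamma_t'p_t, \label{peel}
\end{equation}
which gives the first equality in (\ref{ind}). Also
$E(\phi|\G_{t+1})=g_t'((1,u_t')'\otimes\pi_{t+1}(\alpha))$. Conditioning on $\G_t$,
which we may do separately on each event $\{|g_t|\le n\}$, replaces $u_t$ by
$\kappa_t(\alpha)$ and gives $g_t'L_t\pi_t(\alpha)$. This is the second equality.

\emph{Step 3.} At $t=1$ we get $\gamma_1'\pi_1(\alpha)=E(\phi|\G_1)=0$. Choosing
points $a_j$ as in step 2 shows that $\gamma_1=0$ a.s. Hence $\phi=\sum_tg_t'm_t$, and
$\phi\in\M$ by lemma 1(ii). $\square$

\head{Proof of theorem 1:}

Let $Q'$ satisfy (\ref{gen}) at $\theta_0$ and have a bounded density with respect to
$Q$. Then each $b_t'm_t$ has mean zero under $Q'$, and convergence in $L^2(P)$ implies
convergence in $L^1(Q')$. So every $\phi\in\M$ has mean zero under $Q'$. Conversely,
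if $\phi$ has mean zero under $Q$ and under $(1+\tau S)Q$ for all $S\in\Nn$ and small
$\tau$, then $\phi\in\M$ by lemma 2. $\square$

\head{Changing the value of $\theta$ in Models U and H:}

Let Assumption 2 hold and put $\xi_t=\Sigma_t^{-1/2}\omega_t$. If $M$ is a large enough
constant, then $H_t=E(\xi_t\xi_t'\mathbf{1}\{|\xi_t|\le M\}|\G_t)$ has all its
eigenvalues in $[1/2,1]$. Therefore
\[
\zeta_t=\Sigma_t^{-1/2}H_t^{-1}\Big(\xi_t\mathbf{1}\{|\xi_t|\le M\}
-E\big(\xi_t\mathbf{1}\{|\xi_t|\le M\}\big|\G_t\big)\Big)
\]
is bounded and $\G_{t+1}$-measurable, with $E(\zeta_t|\G_t)=0$ and
$E(\omega_t\zeta_t'|\G_t)=\mathrm{Id}$.

Let $h=h_\beta$ in Model U and $h=(h_\beta',h_\sigma)'$ in Model H, and keep $\omega_t$
evaluated at $\theta_0$. A distribution satisfies the period $t$ restriction with
parameter $\theta_0+\tau h$ if and only if under it the conditional mean of $\omega_t$
given $\G_t$ equals
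\[
\Delta_t(\tau)=\tau X_th_\beta\quad\text{(U)},\qquad
\Delta_t(\tau)=\big(\tau X_th_\beta,\ \tau h_\sigma+\tau^2(X_th_\beta)^2\big)'
\quad\text{(H)}.
\]
Multiplying the conditional distribution of $z_{t+1}$ given $\G_t$ by
$1+\Delta_t(\tau)'\zeta_t$ produces exactly this mean, provided that the factor is
positive.

\begin{lemma}
Let Assumptions 1 and 2 hold in Model U or H. There is a square integrable vector
$s_\ast(Z)$ such that for every $h$ and every $S\in\Nn$ there is a path with velocity
$h$ and score $s_\ast'h+E(S|Z)$.
\end{lemma}

\noindent\textbf{Proof:} Let $S_0=E(S|\G_1)$ and $S_t=E(S|\G_{t+1})-E(S|\G_t)$. The
vectors $\eta_t$ and $\omega_t$ differ by an invertible $\G_t$-measurable matrix, so
$E(S_t\omega_t|\G_t)=0$. Let $A_t=\{|\tau|\,|X_t|\le c\}\in\G_t$ and
\[
J_\tau=(1+\tau S_0)\prod_{t=1}^T
\big(1+\tau S_t+\mathbf{1}_{A_t}\Delta_t(\tau)'\zeta_t\big).
\]
If $c$ and $\tau$ are small, all factors lie in $[1/2,3/2]$. The $t$th factor is
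$\G_{t+1}$-measurable and has conditional mean one given $\G_t$. So $J_\tau Q$ is a
probability measure, under which $\omega_t$ has conditional mean
$\mathbf{1}_{A_t}\Delta_t(\tau)$ given $\G_t$.

We repair the restrictions on the complements of the $A_t$. Let $\beta_\tau$ and
$\sigma_\tau^2$ be the components of $\theta_0+\tau h$. On $A_t$ put
$\wt\eps_t=y_t-X_t\beta_\tau-\alpha$. Off $A_t$ put $\wt\eps_t=\eps_t$ in Model U and
$\wt\eps_t=(\sigma_\tau/\sigma_0)\eps_t$ in Model H. Under $J_\tau Q$, $\wt\eps_t$ has
conditional mean zero given $\G_t$, and in Model H it has conditional variance
$\sigma_\tau^2$. Define $\wt Z$ by keeping $z_1$ and the $w_t$ and putting, recursively,
\[
\wt y_t=X_t(\wt z^{\,t})\beta_\tau+\alpha+\wt\eps_t .
\]
Since $\wt z^{\,t}$ is $\G_t$-measurable, $(\wt Z,\alpha)$ satisfies the model with
parameter $\theta_0+\tau h$. Let $P_\tau$ be the distribution of $\wt Z$ under
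$J_\tau Q$. The moment bound for a path holds because $J_\tau$ is bounded,
$|\wt Z|\le C(1+|Z|+|\alpha|)$ and $\alpha=E(e_1|\G_1)$.

The ratio $|J_\tau-1|/|\tau|$ is bounded by $C(1+\sum_t|X_t|)$. By dominated
convergence,
\[
(J_\tau-1)/\tau\to S+\sum_t\dot\Delta_t'\zeta_t\quad\text{in }L^2(Q),
\]
where $\dot\Delta_t$ is the derivative of $\Delta_t$ at zero and is linear in $h$. The
distribution of $Z$ under $J_\tau Q$ has density $E(J_\tau|Z)$ with respect to $P$. It
is therefore differentiable in quadratic mean with score $E(S|Z)+s_\ast'h$, where
$s_\ast'h=E(\sum_t\dot\Delta_t'\zeta_t|Z)$. Finally, $\wt Z=Z$ on $\bigcap_tA_t$, and the
complement of this event has probability $o(\tau^2)$ because $E|X_t|^2<\infty$. So
replacing $Z$ by $\wt Z$ changes the distribution by $o(\tau)$ in Hellinger distance and
does not affect the score. $\square$

\head{Proof of theorem 2:}

Necessity of the restrictions was shown in section 3.1. For sufficiency note that
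$\alpha=E(e_1|\G_1)$ is bounded, so that $u_t$, $p_t$ and $\pi_t(\alpha)$ are bounded and
$\mu$ has bounded support. Let $\M^0$ be the set of sums $\sum_tb_t(z^t)'m_t$ with bounded
$b_t$. The vector $m_t$ is affine in each $u_s$ and vanishes when every $u_s$ is replaced
by $\kappa_s(\alpha)$. Making these replacements in the order $s=T,\ldots,t$ shows that
$\M^0\subset\W$.

\emph{Step 1.} We claim that, with distances measured in $L^1(Q)$,
\begin{equation}
\mathrm{dist}(\phi,\M^0)\le C\,\mathrm{dist}(\phi,\W)\qquad\text{for all }\phi\in L^1(P).
\label{dist}
\end{equation}
Let $\epsilon>\mathrm{dist}(\phi,\W)$. We show by backward induction that there are
integrable $\F_t$-measurable $\gamma_t$ with
$\mathrm{dist}(\phi-\gamma_t'p_t,\M^0)\le C\epsilon$. Take $\gamma_{T+1}=\phi$. If the
claim holds for $t+1$, then $\gamma_{t+1}'p_{t+1}$ is within $C\epsilon$ of an element of
$\W$. Conditioning on $\G_{t+1}$ and using $Q\ge cP\otimes\mu$ gives
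\[
\int E\big|\gamma_{t+1}'\pi_{t+1}(a)-c_t(z^t,a)-h_t(z^t,a)'u_t\big|\,d\mu(a)\le C\epsilon
\]
for some bounded $c_t$ and $h_t$. The matrix $K_{t+1}=\int\pi_{t+1}\pi_{t+1}'d\mu$ is
nonsingular by Assumption 1(ii). Multiply the expression inside the absolute value by the
bounded vector $K_{t+1}^{-1}\pi_{t+1}(a)$ and integrate with respect to $\mu$. This yields
\[
E|\gamma_{t+1}-\Gamma_t(1,u_t')'|\le C\epsilon
\]
with a bounded $\F_t$-measurable $\Gamma_t$. Since $p_{t+1}$ is bounded, (\ref{peel}) gives
the claim for $t$. At $t=1$, conditioning on $\G_1$ gives
$E|\gamma_1'\pi_1(\alpha)|\le C\epsilon$, and the same integration gives
$E|\gamma_1|\le C\epsilon$. This proves (\ref{dist}). The constant depends only on $c$,
$\mu$, $T$, the matrices $L_t$ and the bounds on the variables.

\emph{Step 2.} Let $P'=(1+s)P$ be a distribution that satisfies the restrictions at
$\theta_0$, with $s$ bounded. Then $E(s\phi)=0$ for $\phi\in\M^0$. By (\ref{dist}),
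\[
|E(s\phi)|\le C\|s\|_\infty E|\phi+w|\qquad\text{for all }\phi\in L^1(P),\ w\in\W .
\]
So $\phi+w\mapsto E(s\phi)$ is a well defined bounded linear functional on
$L^1(P)+\W$. By the Hahn--Banach theorem it is represented by some $S$ with
$\|S\|_\infty\le C\|s\|_\infty$. This $S$ satisfies $E(S|Z)=s$ and $E(S\eta_t|\G_t)=0$. If
$C\|s\|_\infty<1$, then $(1+S)Q$ is a probability measure that satisfies (\ref{gen}) and
has marginal $P'$.

\emph{Step 3.} For $\theta=\theta_0+\tau h$ with $|h|=1$ and $|\tau|\le\delta$, let
$Q_\theta=\prod_t(1+\Delta_t(\tau)'\zeta_t)\,Q$, with marginal $P_\theta$. Since $X_t$ is
bounded, the density is $1+O(\delta)$, and $Q_\theta$ satisfies the model with parameter
$\theta$. For small $\delta$ we have $Q_\theta\ge(c/4)P_\theta\otimes\mu$. So steps 1 and 2
apply to $(Q_\theta,\theta)$ with a constant that does not depend on $\theta$. Finally
$|dP'/dP_\theta-1|\le C\delta$, and the result follows for small $\delta$. $\square$

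\head{Proof of theorem 3:}

(i) We use the following standard fact (Ibragimov and Has'minskii, 1981, lemma I.7.2). If
$P_\tau$ is differentiable in quadratic mean at zero with score $s$ and
$\sup_\tau E_{P_\tau}\phi^2<\infty$, then $E_{P_\tau}\phi$ has derivative $E(\phi s)$ at
zero.

The vector $m_t(\theta)$ is a polynomial in $\theta$ whose coefficients are polynomials in
$Z$ of degree at most $2T$. Along a path, $E_{P_\tau}[b(z^t)m_t(\theta_0+\tau h)]=0$ for
every bounded scalar $b$. Expanding in $\tau$ and applying the fact to each coefficient
gives
\begin{equation}
E(m_ts|\F_t)=-E(\dot m_t|\F_t)h. \label{gie}
\end{equation}
Backward induction in the definitions of $\wt m_t$ and $D_t$ turns this into
$E(\wt m_ts|\F_t)=-D_th$; the terms involved are integrable because $B_{tr}\wt m_r$ and $s$
are square integrable. By lemma 1(i), the projection of $s$ on $\M$ is $\ell'h$. Paths with
every velocity exist by lemma 3, so $\ell$ is square integrable and is the projection of
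$s_\ast$.

By lemma 2, the closure of $\{E(S|Z):S\in\Nn\}$ is the set of all mean zero elements of
$L^2(P)$ that are orthogonal to $\M$. This set contains $(\ell-s_\ast)'h$. Hence $\ell'h$ is
a limit of scores of the paths in lemma 3.

(ii) The pairs of velocities and scores in lemma 3 form a linear space. By (i), the
coordinates of $\I^{-1}\ell$ lie in the closure of these scores, and $E(\I^{-1}\ell s)=h$
for every path. These are the hypotheses of the convolution and local asymptotic minimax
theorems, with efficient influence function $\I^{-1}\ell$ (van der Vaart, 1998, theorems
25.20 and 25.21, which use the parameter only through its values along the paths). Their
conclusions are the statements in (ii).

(iii) Take $h\ne0$ with $\ell'h=0$. By (i) there are paths with velocity $h$ and arbitrarily
small score. Along them the limiting total variation distance between the distributions of
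the sample under $P$ and $P_{1/\sqrt N}$ is arbitrarily small. The limiting distribution of
a regular estimator would therefore be invariant under translation by $h$, which is
impossible. $\square$

\head{Proof of corollary 1:}

Let $\alpha,\eps_1,\ldots,\eps_T$ be independent standard normal variables, let $z_1$ be
constant, and let $X_t=0$ for $t<T$. The innovations
$\nu_t=y_t-E(y_t|y_1,\ldots,y_{t-1})$, $t<T$, are independent centred normal variables, and
$y_t$ equals $\nu_t$ plus a linear combination of earlier innovations. Put
\[
X_T=w_T=\nu_{T-k+1}\cdots\nu_{T-1}.
\]
Given $Z$, $\alpha$ has a nondegenerate normal distribution, so Assumptions 1 and 2 hold.

Only $e_T$ depends on $\beta$. It is therefore enough to consider $m_{t,j}$ with $t=T-j$,
for which
\[
E(m_{t,j}(\beta)|\F_t)=-(\beta-\beta_0)\,E(X_T\,y_{t+1}\cdots y_{T-1}|\F_t).
\]
Let $j<k$. Then $X_T$ contains each of the $j$ factors $\nu_t,\ldots,\nu_{T-1}$, which are
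independent of $\F_t$. The product $y_{t+1}\cdots y_{T-1}$ has degree $j-1$ in the
innovations, so each of its monomials omits one of these factors. Hence the conditional
expectation is zero.

Let $j=k$. Only the monomial $\nu_{t+1}\cdots\nu_{T-1}$ of $y_{t+1}\cdots y_{T-1}$
contributes, and its coefficient is one. So the conditional expectation equals
$\prod_{s=t+1}^{T-1}Var(\nu_s)>0$. This identifies $\beta$. By (\ref{gie}) it also implies
that $s_\ast$ is not orthogonal to $\M$, that is, $\I>0$. $\square$

\head{Proof of theorem 4:}

Define the bounded operator $Ax=x'\psi$ from square summable sequences to $L^2(P)$. Let
$\Lambda=A^\ast A=E(\psi\psi')$ and $G=E(\partial\psi/\partial\theta')$.

The functions $b_j$ have dense span in $L^2(\nu)$ for every finite Borel measure $\nu$.
Indeed, if $g$ is orthogonal to all of them, then the signed measure
$e^{-|z|^2/2}g\,d\nu$ has an entire Laplace transform and vanishing moments, so $g=0$. We
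apply this to the distribution of $z^t$ weighted by the square of a coordinate of $m_t$, and
find that the closure of the range of $A$ is $\M$. In the same way, $E\psi(\theta)=0$ if and
only if the restrictions hold at $\theta$. By (\ref{gie}), $G=-A^\ast\ell$, column by column.
Since $A^\ast$ is injective on $\M$ and $\I$ is nonsingular, $G$ has full column rank.

It follows from compactness of $\Theta$ that $\|E\psi(\theta)\|\ge c|\theta-\theta_0|$ on
$\Theta$. The sequence $\psi(\theta)$ is a polynomial in $\theta$, and the norms of its
coefficients have finite fourth moments. Hence
$\sup_\Theta\|\bar\psi-E\psi\|=O_p(N^{-1/2})$, which gives
$\wt\theta-\theta_0=O_p(N^{-1/2})$. Consequently
\[
\|\wh G-G\|+\|\wh\Lambda-\Lambda\|=O_p(N^{-1/2}),\qquad
\bar\psi(\wt\theta)=\bar\psi(\theta_0)+\wh G(\wt\theta-\theta_0)+O_p(N^{-1}).
\]

Let $\lambda=N^{-1/3}$ and $W_\lambda=(\Lambda+\lambda)^{-1}G$. By the spectral theorem and
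dominated convergence,
\[
W_\lambda'\psi=-AA^\ast(AA^\ast+\lambda)^{-1}\ell\to-\ell\quad\text{in }L^2(P),
\qquad\lambda\|W_\lambda\|^2\to0 .
\]
The first limit uses that $\ell$ lies in the closure of the range of $A$. The second uses that
$\lambda x/(x+\lambda)^2$ is bounded and tends to zero for each $x\ge0$. Furthermore
\[
\wh W-W_\lambda=(\wh\Lambda+\lambda)^{-1}\big[\wh G-G-(\wh\Lambda-\Lambda)W_\lambda\big]
=o_p(N^{-1/2}\lambda^{-3/2})=o_p(1).
\]
Therefore $\wh W'\wh G=W_\lambda'G+o_p(1)\overset{p}{\to}\I$. Since
$\sqrt N\|\bar\psi(\theta_0)\|=O_p(1)$, we also have
$\sqrt N\,\wh W'\bar\psi(\theta_0)=-N^{-1/2}\sum_i\ell(Z_i)+o_p(1)$. The remainder in the
expansion of $\bar\psi(\wt\theta)$ contributes $O_p(N^{-1/2}\|\wh W\|)=o_p(1)$. Substitution in
(\ref{est}) gives the stated expansion. Regularity follows from Le Cam's third lemma, because
$E(\I^{-1}\ell s)=h$ for every path. $\square$

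\head{Proof of theorem 5:}

(i) Let $h=\rho-r$, so that $|h|\le2$ and $\bar e_2(r)=\bar e_2(\rho)+h\bar e_1$. In Model H,
\begin{gather*}
E\bar e_1^2=E\bar e_2(\rho)^2=Ev^2+\sigma^2,\qquad E[\bar e_1\bar e_2(\rho)]=Ev^2,\\
E[\bar e_1^2\bar e_2(\rho)]=E[\bar e_1\bar e_2(\rho)^2]=Ev^3+\sigma^2Ev,\qquad
E\bar e_1^3=Ev^3+3\sigma^2Ev+E\eps_1^3.
\end{gather*}
It follows that
\begin{align*}
g_0&=Ev^2+h(Ev^2+\sigma^2),& g_1&=h\,Ev,\\
g_2&=h\,(Ev^2+g_0),& g_3&=h\,(E\eps_1^3-Ev^3+\sigma^2Ev)-h^2E\bar e_1^3 .
\end{align*}
The first equation shows that $Ev^2+|g_0|\ge\max\{Ev^2,|h|\sigma^2\}$. The equation for $g_2$
shows that
\[
|h|\,(Ev^2+|g_0|)\le|g_2|+2|h|\max\{-g_0,0\}\le4L(r).
\]
Hence $h^2+|h|Ev^2\le CL(r)$. The equations for $g_1$ and $g_3$ then give
$|h|\,|Ev|\le L(r)$ and $|h|\,|E\eps_1^3-Ev^3|\le CL(r)$. Altogether
\[
h^2+\gamma(Q)|h|\le CL(r).
\]
The $g_j$ are polynomials in $r$ whose coefficients are moments of $(\Delta y_1,\Delta y_2)$ of
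order at most three. So $R_N=\sup_{|r|\le1}|\wh L(r)-L(r)|$ satisfies $ER_N\le CN^{-1/2}$. Since
$L(\rho)=0$, we have $L(\wh\rho)\le2R_N$. Therefore
$|\wh\rho-\rho|\le C\min\{R_N^{1/2},R_N/\gamma(Q)\}$, and (i) follows by taking expectations.

\medskip
(ii) All constants below depend only on $T$ and on the constant $C$ in the theorem. Since
$\delta\le cN^{-1/4}$, we may assume that $\delta$ is small.

We first truncate $f$. Let $M=\delta^{-1/8}$ and
\[
df_\delta(x)=\mathbf{1}\{|x|\le M\}\,(1+a_0+a_1x+a_2x^2)\,df(x),
\]
where the $a_j$ are chosen so that $f_\delta$ has mass one, mean zero and variance one. The Gram
matrix of $(1,x,x^2)$ under $f$ has determinant $\mu_4-\mu_3^2-1\ge1/C$, and truncation changes
each moment by $O(\delta^n)$ for every $n$. So the $a_j$ exist and are $O(\delta^n)$ for every $n$.
Thus $f_\delta$ is a probability measure within $O(\delta^4)$ of $f$ in total variation. Its
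moments of each order are bounded, and its third and fourth moments $\wt\mu_3$ and $\wt\mu_4$ are
within $O(\delta^4)$ of $\mu_3$ and $\mu_4$. The polynomials
\[
k_2(x)=\frac{x^2-\wt\mu_3x-1}{\wt\mu_4-\wt\mu_3^2-1},\qquad k_1(x)=x-\wt\mu_3k_2(x)
\]
satisfy $\int(1,x,x^2)k_1\,df_\delta=(0,1,0)$ and $\int(1,x,x^2)k_2\,df_\delta=(0,0,1)$.

We now define $Q_1$. Let $y_0$ have the same distribution as under $Q_0$. Independently of $y_0$,
let $v=\pm\sqrt\delta$ with equal probabilities, and put $\alpha=v+\delta y_0$. Write
$Y_{t-1}=y_{t-1}-y_0$ and $n_t=v-\delta Y_{t-1}$. Given $v$ and the past, let $\Delta y_t$ have the
density
\[
J_t(x)=1+n_tk_1(x)+(n_t^2-\delta)k_2(x)
\]
with respect to $f_\delta$. Since $|Y_{t-1}|\le TM$, we have $J_t=1+O(\delta^{1/4})>0$ on $[-M,M]$.
Under $J_t$ the mean is $n_t=\alpha-\delta y_{t-1}$ and the variance is $1-\delta$. So $Q_1$ belongs
to Model H with $\rho=\sigma^2=1-\delta$, and it lies in $\mathcal{Q}(C')$. Marginally $\Delta y_1$
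has the distribution $f_\delta$, and $Ev=Ev^3=0$. Hence $\gamma(Q_1)=\delta+|\wt\mu_3|$.

Write $k_{j,t}=k_j(\Delta y_t)$. Then
\[
J_t(\Delta y_t)=1+vk_{1,t}-\delta Y_{t-1}k_{1,t}-2v\delta Y_{t-1}k_{2,t}+\delta^2Y_{t-1}^2k_{2,t}.
\]
Under $Q_1$ the increments are independent of $y_0$. Their density with respect to
$f_\delta^{\otimes T}$ is the average of $\prod_tJ_t(\Delta y_t)$ over the two signs of $v$. Odd
powers of $v$ cancel and $v^2=\delta$, so this density equals
\[
1+\delta\sum_{s<t}(k_{1,s}-\Delta y_s)k_{1,t}+\delta^2R
=1-\delta\wt\mu_3\sum_{s<t}k_{2,s}k_{1,t}+\delta^2R,
\]
where $R$ is a polynomial in the increments of bounded degree and with bounded coefficients. The
$\chi^2$ divergence from $f_\delta^{\otimes T}$ is therefore at most $C(\delta^2\mu_3^2+\delta^4)$.
By Pinsker's inequality and the bound on the distance between $f_\delta$ and $f$, the total
variation distance between the distributions of the sample under $Q_0$ and $Q_1$ is at most
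\[
C\sqrt N\,(\delta|\mu_3|+\delta^2)+CN\delta^4\le C(c+c^2+c^4).
\]
This is at most $1/2$ if $c$ is small. The sum of the two risks in (\ref{lower}) is at least
$\delta$ times one minus the total variation distance, which proves (ii).

\medskip
(iii) Repeat the construction with $k_1(x)=x$ and $k_2=0$. The conditional mean of $\Delta y_t$ is
still $n_t$, so $Q_1$ belongs to Model U. The term of order $\delta$ in the density of the
increments now vanishes, and the total variation distance is at most
$C\sqrt N\delta^2+CN\delta^4$. $\square$

\end{document}
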